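\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\ex}{\operatorname{ex}}

\title{Heights, Difference Sets, and Minkowski Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the finite sets $A\subset\R$ for which $A\times A$ spans nearly the fewest possible distances in the Minkowski plane:
\[
|(A-A)^2-(A-A)^2|\le |A|^{2+o(1)}\iff |A-A|\le |A|^{1+o(1)}.
\]
This is the optimal inverse theorem that Roche-Newton and Zhelezov proposed for the Euclidean plane. In the Euclidean plane we obtain it under one further hypothesis, on a three-variable set, which is also necessary for the conclusion. The unconditional Euclidean statement remains open.
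\end{abstract}

\maketitle

\section{Introduction}

Write $\Delta(P)$ for the set of Euclidean distances spanned by a finite set $P\subset\R^d$. For a Cartesian square, the theorem of Guth and Katz \cite{GK} reads
\begin{equation}\label{GK}
|\Delta(A^2)|=|(A-A)^2+(A-A)^2|\gg \frac{|A|^2}{\log|A|}.
\end{equation}
Since $|\Delta(A^2)|\le|A-A|^2$, every set with a small difference set comes close to this bound. The inverse problem asks whether there are any other examples.

The first result is due to Hanson \cite{H}, who showed that $|\Delta(A^2)|\ll|A|^2$ forces $|A-A|\ll|A|^{15/8}$. Roche-Newton \cite{RN} lowered the exponent to $20/11$, and Pohoata \cite{P} to $12/7+o(1)$. Roche-Newton and Zhelezov \cite{RNZ} put forward the optimal form
\begin{equation}\label{hope}
|\Delta(A^2)|\ll|A|^2\implies |A-A|\ll_\epsilon|A|^{1+\epsilon}.
\end{equation}
They proved a statement of this strength in dimension five, for a subset containing half of $A$. Their squeezing argument needs the additional coordinates.

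The plane carries two kinds of non-degenerate quadratic distance. The indefinite one gives the set of squared Minkowski distances
\[
M(A^2):=(A-A)^2-(A-A)^2.
\]
It also satisfies $|A|^2/\log|A|\ll|M(A^2)|\le|A-A|^2$; see \cite{RNR} for general point sets. Arguments based on Pl\"unnecke's inequality, such as Hanson's, work for either sign, but they stop at a fixed exponent larger than $1$. We know of no earlier result in the Minkowski plane that goes further. Here we reach the optimal exponent, for the whole set $A$, and from a weaker hypothesis than that of \eqref{hope}.

\begin{Theorem}\label{thm:M}
For every $\epsilon>0$ there is $c>0$ such that, for all sufficiently large finite $A\subset\R$,
\[
|M(A^2)|\le|A|^{2+c}\implies|A-A|\le|A|^{1+\epsilon}.
\]
\end{Theorem}

We deduce this from a statement that covers both signs. Put
\begin{equation}\label{U}
U(y,y',b):=(y-b)^2-(y'-b)^2=(y-y')(y+y'-2b),
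\end{equation}
and let $U(A)$ be the set of values of $U$ on $A\times A\times A$.

\begin{Theorem}\label{thm:main}
For every $\epsilon>0$ there is $c>0$ with the following property. If $A\subset\R$ is finite and sufficiently large, and
\[
\min\{|\Delta(A^2)|,|M(A^2)|\}\le|A|^{2+c},\qquad |U(A)|\le|A|^{2+c},
\]
then $|A-A|\le|A|^{1+\epsilon}$.
\end{Theorem}

Theorem \ref{thm:M} follows because $U(A)\subset M(A^2)$. It settles the inverse problem in every dimension and signature, with one exception.

\begin{Corollary}\label{cor}
Let $Q=\pm x_1^2\pm\dots\pm x_d^2$, where $d\ge2$ and $Q\neq\pm(x_1^2+x_2^2)$. If $Q$ takes at most $|A|^{2+o(1)}$ values on differences of points of $A^d$, then $|A-A|\le|A|^{1+o(1)}$.
\end{Corollary}

The exception is \eqref{hope} itself, and we fall short of proving it. Since $|U(A)|\le|A-A|^2$, Theorem \ref{thm:main} shows that \eqref{hope} is equivalent to the assertion that $|\Delta(A^2)|\ll|A|^2$ implies $|U(A)|\le|A|^{2+o(1)}$. Our proof also gives no explicit value of $c$.

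The proof starts from the factorisation in \eqref{U}. For integers of polynomial size, the divisor bound says that $U$ almost determines $y-y'$. Each value of $y-y'$ gives $|A|$ values of $U$, so $|U(A)|\ge|A|^{1-o(1)}|A-A|$. General real sets have no divisor bound, and we replace it by the product formula in a number field.

This use of the product formula comes from OpenAI's proof of the weak pinned distance theorem \cite{OAI}. From there we take the random square grids, the comparison of an extremal configuration with its cells, the variance inequality, and the split into bounded and unbounded height. The variance inequality is a relative of Gallagher's larger sieve \cite{Ga}. We reprove what we need and use no theorem from \cite{OAI}.

That paper counts points on circles, whereas we must detect additive structure, and this calls for three new steps. We show that a set with few distances is essentially a set of integers, in the sense that it has no denominators (Lemma \ref{lem:int}). We prove a Sylvester--Gallai type theorem for heights (Lemma \ref{lem:SG}). Finally, we run the extremal argument on the affine maps $b\mapsto U(y,y',b)$, so that Elekes's theorem on rich lines in grids can be applied (Lemma \ref{lem:diffuse}).

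\subsection{Notation}
We write $X\ll Y$ or $X=O(Y)$ if $|X|\le CY$, with $C$ absolute unless stated otherwise. The expression $(A-A)^2$ is a set of squares, while $A^d$ is a Cartesian power. Additive and multiplicative energies are denoted by $E^+$ and $E^\times$. For real $x$, put $x^\pm=\max(\pm x,0)$. The theorems of Szemer\'edi--Trotter, Pl\"unnecke--Ruzsa and Balog--Szemer\'edi--Gowers (BSG, with polynomial bounds) can be found in \cite{TV}.

For a place $v$ of a number field $F$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value. We write $\int f(v)\,dv=\sum_v\frac{[F_v:\mathbb Q_v]}{[F:\mathbb Q]}f(v)$. The infinite places have total mass $1$, and the product formula says that $\int\log|x|_v\,dv=0$ for $x\ne0$. The height $h(x)=\int\log^+|x|_v\,dv$ satisfies $h(1/x)=h(x)$, $h(xy)\le h(x)+h(y)$ and $h(x+y)\le h(x)+h(y)+\log2$; see \cite{BG}.

\section{Proofs of the main results}

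Suppose that Theorem \ref{thm:main} fails. Then there are $\epsilon>0$ and a sequence of sets $A$, with $N=|A|\to\infty$, such that
\begin{equation}\label{hyp}
|\cD|\le N^{2+o(1)},\qquad|U(A)|\le N^{2+o(1)},\qquad|A-A|\ge N^{1+\epsilon}.
\end{equation}
Here $\cD=(A-A)^2\pm(A-A)^2$, with one fixed sign. We pass to subsequences freely, and $N$ is always large in terms of all fixed parameters. A set is called \emph{large} if it has $N^{1-o(1)}$ elements.

The cardinalities in \eqref{hyp} are determined by finitely many polynomial equations and inequations over $\mathbb Z$. By Tarski's transfer principle, we may therefore assume that $A$ lies in a number field $F\subset\R$, which depends on $N$.

\subsection{Consequences of incidence bounds}
Both signs lead to the same equation
\begin{equation}\label{eq}
(a_1-a_2)^2+(a_3-a_4)^2=(a_5-a_6)^2+(a_7-a_8)^2.
\end{equation}
We first need an unbalanced form of the Guth--Katz bound. Mathialagan \cite{Ma} treats the bipartite problem for general point sets, but Cartesian products are simpler.

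\begin{Lemma}\label{lem:GK}
For non-empty finite sets $B_1,\dots,B_8\subset\R$, equation \eqref{eq} has
\[
O\Big(\prod_i|B_i|^{3/4}\log\Big(2\prod_i|B_i|\Big)\Big)
\]
solutions with $a_i\in B_i$.
\end{Lemma}

\begin{proof}
By Cauchy--Schwarz we may assume that $B_{i+4}=B_i$. Put $P=B_1\times B_3$, $Q=B_2\times B_4$ and $L=|P||Q|$. We must show that $\|p-q\|=\|p'-q'\|$ has $O(L^{3/2}\log2L)$ solutions with $p,p'\in P$ and $q,q'\in Q$. If some $|B_i|\ge L^{1/2}$, this is trivial, since seven variables leave at most two choices for the eighth. So assume that all $|B_i|<L^{1/2}$.

At most $2L\min(|P|,|Q|)\le2L^{3/2}$ solutions have $p-q=\pm(p'-q')$. For every other solution, some rotation sends $p$ to $q'$ and $q$ to $p'$. In the coordinates of \cite{GK}, the rotations sending $p$ to $q$ form the line
\[
\ell_{pq}=\{(\tfrac12(p+q)+\tfrac t2(q-p)^\perp,\,t):t\in\R\}\subset\R^3.
\]
It thus suffices to count intersecting pairs among the at most $2L$ lines $\ell_{pq},\ell_{qp}$ with $p\in P$, $q\in Q$.

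Two lines with the same first index, or the same second index, are skew. Hence at most $2L^{1/2}$ of our lines pass through a point or lie in a plane. Along a ruling of a regulus, the four coordinates of $(p,q)$ are rational functions of degree at most two in one parameter, and they are not all constant. So a regulus contains $O(\max|B_i|)=O(L^{1/2})$ of the lines. Under these conditions, \cite[Theorem 1.2]{GK} says that $O(L^{3/2}k^{-2})$ points lie on at least $k$ lines, for $2\le k\ll L^{1/2}$. Summing over $k$ finishes the proof.
\end{proof}

\begin{Lemma}\label{lem:energy}
Along a subsequence, $E^+(A)\le N^{3-\delta}$ for some fixed $\delta>0$.
\end{Lemma}

\begin{proof}
Otherwise BSG gives a large $A'\subset A$ such that $D=A'-A'$ has size $N^{1+o(1)}$. Take a maximal $T\subset A$ for which the sets $t-A'$, $t\in T$, are disjoint. Then $A\subset T+D$, so $|A-A|\le|T|^2N^{1+o(1)}$ by Pl\"unnecke--Ruzsa.

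Let $X=T-A'\subset A-A$, so that $|X|=|T||A'|$. By Cauchy--Schwarz and \eqref{hyp}, the equation $x^2+d^2=x'^2+d'^2$ has at least $|T|^2N^{2-o(1)}$ solutions with $x,x'\in X$ and $d,d'\in D$. Each gives $|A'|^4$ solutions of \eqref{eq} with
\[
B_1=B_5=X+A',\qquad B_3=B_7=D+A',\qquad B_2=B_4=B_6=B_8=A'.
\]
Since $|X+A'|\le|T|N^{1+o(1)}$ and $|D+A'|\le N^{1+o(1)}$, Lemma \ref{lem:GK} gives $|T|^2N^{6-o(1)}\le|T|^{3/2}N^{6+o(1)}$. Hence $|T|=N^{o(1)}$, contradicting \eqref{hyp}.
\end{proof}

The second half of the next proof follows Chang \cite{Ch} and Mudgal \cite{Mu}.

\begin{Lemma}\label{lem:rich}
There is a fixed $\gamma\in(0,1)$ such that at most $N^{1-\gamma}$ affine bijections $g$ of $\R$ satisfy $|A\cap g(A)|\ge N^{1-\gamma}$.
\end{Lemma}

\begin{proof}
We use the quantitative form of Elekes's theorem in \cite[Theorem 2.3]{PRRW}. If $k$ lines, none of them parallel to an axis, each meet $A^2$ in at least $\theta N\gg N^{1/2}$ points, then either $E^+(A)\gg\theta^{14}k^3$, or $E^\times(A-s)\gg\theta^8Nk^2$ for some $s$.

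If the lemma fails, then along a subsequence we can take $k=N^{1-o(1)}$ and $\theta=N^{-o(1)}$. By Lemma \ref{lem:energy} the second alternative holds. BSG then gives a large set $B\subset A-s$, of constant non-zero sign, with $|BB|\le N^{1+o(1)}$.

By \cite[Theorem 1.3]{GGMT}, a finite subset of $\mathbb Z^n$ with doubling $K$ has a proportion $K^{-O(1)}$ of its elements in an affine subspace of dimension $O(\log K)$. We may therefore assume that $B$ lies in a multiplicative group of rank $o(\log N)$.

Expand $U=y^2-2yb-y'^2+2y'b$. All but $O(N^2)$ triples from $B$ make no non-empty subsum vanish. A four-term linear equation with non-zero right side has $\exp(O(r+1))$ solutions without vanishing subsums in a multiplicative group of rank $r$ \cite{ESS}. So each value of $U$ arises from $N^{o(1)}$ of these triples. As $U$ is translation invariant, $|U(A)|\ge N^{3-o(1)}$, contradicting \eqref{hyp}.
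\end{proof}

\subsection{Choosing a subset by height}
For finite $B\subset F$ with $|B|\ge2$, let
\[
H(B)=1+\max\Big\{h\Big(\frac{x-y}{x'-y'}\Big):x,y,x',y'\in B,\ x'\ne y'\Big\}.
\]
A \emph{box} consists of a centre $c\in F$ and positive radii $r=(r_v)$, all but finitely many equal to $1$. Define
\[
\deg r=\int\log r_v\,dv,\qquad\ex(a)=\int\log^+\frac{|a-c|_v}{r_v}\,dv,
\]
\[
w(B)=1+\inf_{c,r}\Big(\deg r+10\max_{a\in B}\ex(a)\Big).
\]
Both $H$ and $w$ are monotone in $B$, and
\begin{equation}\label{Hw}
H(B)\ll w(B)\ll H(B).
\end{equation}
Indeed, the height of a ratio as above equals $\int\log\max(|x-y|_v,|x'-y'|_v)\,dv$, which is at most $\deg r+4\max\ex+\log2$. Thus $w\ge H-\log2$. For the other bound, take $c=a_0$ and $r_v=|a_1-a_0|_v$ with distinct $a_0,a_1\in B$.

\begin{Lemma}\label{lem:gap}
If $B\subset A$ and $|B|\ge N^{1-\delta/6}$, then $H(B)\gg H(A)$.
\end{Lemma}

\begin{proof}
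After an affine change of variable, we may assume that $0,1\in B$. We have $|B||B-B|\ge|B|^5/E^+(A)\ge N^{2+\delta/6}$. So for each $x\in A$, the map $(b,t)\mapsto(x-b)^2\pm t$ from $B\times(B-B)^2$ to $\cD$ is not injective. A collision has $b\ne b'$, and it gives
\[
2x=b+b'\pm\frac{t'-t}{b'-b}.
\]
Hence $h(x)\ll H(B)$ for all $x\in A$.
\end{proof}

The next lemma removes denominators. The reason it holds is that a solution of \eqref{eq} cannot contain exactly one outlier.

\begin{Lemma}\label{lem:int}
For every large $B\subset A$ there are a large $B'\subset B$ and a box $(c,r)$ with $\deg r\le w(B)$, such that every $a\in B'$ satisfies
\begin{equation}\label{int}
|a-c|_v\le r_v\ \text{ for all finite }v,\qquad\int_{v\mid\infty}\Big(\log^+\frac{|a-c|_v}{r_v}\Big)^2dv\ll1.
\end{equation}
\end{Lemma}

\begin{proof}
For $f:B\to[0,\infty)$, let $\cE(f)$ be the sum of $f(a_1)\cdots f(a_8)$ over the solutions of \eqref{eq} in $B$. Choose $f$ to maximise $\cE(f)$ subject to $\sum f^{8/5}=1$, and let $\pi$ be the probability measure $f^{8/5}$. Pick a random solution, with probability $f(a_1)\cdots f(a_8)/\cE(f)$. Varying one value of $f$ shows that
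\[
\sum_{i=1}^8\Pr(a_i=a)=8\pi(a).
\]
Comparing $f$ with $f1_{B\setminus O}$ shows that $\Pr(\text{no }a_i\in O)\le(1-\pi(O))^5$. Thus, whenever $\pi(O)\le0.1$,
\begin{equation}\label{outlier}
\Pr(\text{some }a_i\in O)\ge4.09\,\pi(O),\qquad\Pr(\text{at least two }a_i\in O)\le4\pi(O).
\end{equation}

Take a box $(c,r^*)$ with $\deg r^*+10\max_B\ex\le w(B)$, and set
\[
r_v=r_v^*\exp\big(10\,\E_{a\sim\pi}\log^+(|a-c|_v/r_v^*)\big).
\]
Then $\deg r\le w(B)$. Fix $v$ and let $\rho(t)=\pi\{a:|a-c|_v>t\}$. Markov's inequality gives $\rho(r_v)\le0.1$.

If seven terms of a solution lie within distance $t$ of $c$, then the eighth lies within $L_vt$, where $L_v=1$ for finite $v$ and $L_v=5$ for infinite $v$. So \eqref{outlier} yields $\rho(L_vt)\le0.98\rho(t)$ for $t\ge r_v$. At finite places this forces $\rho(r_v)=0$. At infinite places it gives $\rho(5^jr_v)\le0.98^j$. By Markov's inequality again, \eqref{int} holds on a set $B'$ with $\pi(B')\ge0.9$.

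It remains to see that $B'$ is large. On one hand, Cauchy--Schwarz gives
\[
\cE(f1_{B'})\ge0.2\,\cE(f)\gg\cE(1_B)/|B|^5\ge|B|^3/|\cD|=N^{1-o(1)}.
\]
On the other hand, $|\{f>t\}|\le t^{-8/5}$. Writing $f=\int_0^\infty1_{\{f>t\}}\,dt$ and using Lemma \ref{lem:GK}, we get
\[
\cE(f1_{B'})\ll\log N\Big(\int_0^\infty\min(|B'|,t^{-8/5})^{3/4}dt\Big)^8\ll|B'|\log N.\qedhere
\]
\end{proof}

Pass to a subsequence along which
\[
\min\{w(B):B\subset A,\ |B|\ge N^{1-1/j}\}/w(A)
\]
converges for every integer $j\ge2$. These limits increase with $j$ to some $\omega$, and $\omega>0$ by Lemma \ref{lem:gap} and \eqref{Hw}. A diagonal argument gives a large $B_0\subset A$ with $w(B_0)/w(A)\to\omega$.

Apply Lemma \ref{lem:int} to $B_0$. Call the resulting large set $A_0$, translate so that $c=0$, and put $\Lambda=\deg r$. Then $\Lambda\le w(B_0)\ll H(A)$, and we have the following stability property.
\begin{equation}\label{stable}
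\begin{gathered}
\text{For each $\zeta\in(0,1)$ there is $\kappa>0$ such that}\\
\text{$w(B)\ge(1-\zeta)\Lambda$ whenever $B\subset A$ and $|B|\ge N^{1-\kappa}$.}
\end{gathered}
\end{equation}
We may also assume that $\Lambda$ is either bounded above or tends to infinity.

In the second case we need the following lemma. It is in the spirit of the fractional Sylvester--Gallai theorems of \cite{BDWY}, with the numbers of small height acting as scalars.

\begin{Lemma}\label{lem:SG}
Suppose that $\Lambda\to\infty$, and let $n=|A_0|$. Along a subsequence, there are a fixed $\beta>0$ and a set $G$ of at least $n^2/4$ ordered pairs of distinct elements of $A_0$ with the following property. For each $(y,y')\in G$, at most $N^{\gamma/10}$ elements $y''$ satisfy
\[
(y,y'')\in G\quad\text{and}\quad h\Big(\frac{y-y''}{y-y'}\Big)\le\beta H(A).
\]
\end{Lemma}

\begin{proof}
Let $m=\lceil N^{\gamma/10}\rceil$ and $t=2\beta H(A)+1$. For each $q\in A_0$, choose a maximal family of disjoint $m$-element subsets of $A_0\setminus\{q\}$, on each of which $h((z-q)/(z'-q))\le t$ for all $z,z'$. Call these sets the \emph{rays} with \emph{pin} $q$. Call $(q,p)$ an \emph{incidence} if $p$ lies in a ray with pin $q$.

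Let $G$ consist of the remaining pairs of distinct elements. By maximality, $G$ has the stated property. If $|G|\ge n^2/4$ infinitely often for some fixed $\beta$, we are done. Otherwise we may let $\beta\to0$ slowly, so that $t=o(H(A))$ and there are at least $n^2/2$ incidences. We show that this is impossible. Implied constants in the rest of this proof may depend on $\gamma$.

Repeatedly discard the incidences of any point $p$ or pin $q$ that has fewer than $n/16$ of them, and of any ray that has fewer than $m/8$. At most $n^2/4$ incidences are lost, so some survive.

A \emph{line} is a ray together with its pin. Say that an element is \emph{spanned} by a list $\xi_1,\dots,\xi_j\in F$ if it is an $F$-linear combination of them with coefficients of height $O(t)$. The length $j$ will stay bounded. If $Z$ is a line, or the union of two lines with two common points, then $H(Z)\ll t$. Hence all of $Z$ is spanned as soon as two of its points are.

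Let $X$ be a non-empty spanned set of surviving points, initially a single point. At least $n/32$ pins each have at least $|X|/32$ surviving incidences with $X$. Suppose that, for one such pin $q$, no ray contains two points of $X$. Then its rays through $X$ contain at least $|X|m/256$ surviving points, and these are spanned once $q$ is added to the list. Replace $X$ by this set and repeat. This can happen only $O(1)$ times. When it stops, each of at least $n/32$ surviving pins has a ray with two spanned points, so these pins are spanned.

These pins have $\gg n^2$ incidences, and $\gg n^2$ of those involve points $p$ incident to $\gg n$ of the pins. For such a point $p$, the corresponding lines each have $m$ further points, so two of them meet again. Their pins are distinct and spanned, and so $p$ is spanned. We have found $\gg n^2$ incidences whose lines are entirely spanned.

If the $\xi_i$ satisfy a non-trivial relation with coefficients of height $O(t)$ for infinitely many $N$, we eliminate one of them and enlarge the implied constant. After boundedly many such steps, each spanned point has a unique coordinate vector in $F^j\subset\R^j$, and each spanned line is sent into a straight line.

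By Szemer\'edi--Trotter, a set of at most $n$ points in $\R^j$, at most $J$ of them collinear, has $O(n^2/m+nJ)$ pairs on straight lines containing at least $m$ points. So $J\gg n$. For collinear points, ratios of differences equal ratios of coordinate differences, which have height $O(t)$. We obtain a large subset of $A$ with $H\ll t=o(H(A))$, contradicting Lemma \ref{lem:gap}.
\end{proof}

When $\Lambda$ is bounded, we let $G$ be the set of all ordered pairs of distinct elements of $A_0$.

\subsection{An extremal configuration}
For $x\in F^*$ put $\lambda_v(x)=\log(r_v/|x|_v)$. Let $x$ be a non-zero number of the form
\[
d=y-y'\qquad\text{or}\qquad s=y+y'-2b,\qquad\text{with }y,y',b\in A_0.
\]
The product formula and \eqref{int} give
\begin{equation}\label{lam}
\int\lambda_v(x)\,dv=\Lambda,\qquad\lambda_v(x)\ge0\ \text{ for finite }v,\qquad\int_{v\mid\infty}(\lambda_v(x)^-)^2dv\ll1.
\end{equation}
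In particular $\Lambda\ge-O(1)$.

Fix a large constant $\tau$. We define a measure space of \emph{levels} $\sigma$, each of which partitions $A_0$ into \emph{classes}.
\begin{itemize}
\item For finite $v$, a level is a pair $(v,u)$ with $u\ge0$. For $y\ne y'$ we put $y\sim_\sigma y'$ if $\lambda_v(y-y')\ge u$. We write $\sigma\mid U$ if $u\le\log(r_v^2/|U|_v)$.
\item For infinite $v$, embed $F$ in $\mathbb C$ by $v$. A level consists of $v$, a number $u\ge-\tau$, and a grid of squares of side $r_ve^{-u}$. We put $y\sim_\sigma y'$ if the two points share a square. We write $\sigma\mid U$ if $u\le\log(r_v^2/|U|_v)+\tau+1$.
\end{itemize}
The measure is $dv\,du$, with the grid rotated and shifted uniformly at random. We denote the measure of a set of levels by $|\cdot|$.

\begin{Lemma}\label{lem:levels}
There is an absolute constant $c_0$ such that the following holds with $W=\Lambda+\tau+c_0$. For all $y,y',b\in A_0$ with $y\ne y'$,
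\[
|\{\sigma:y\sim_\sigma y'\}|=W+O(1/\tau).
\]
If also $U=U(y,y',b)\ne0$, then
\[
|\{\sigma:\sigma\mid U\}|\le3W,\qquad|\{\sigma:y\sim_\sigma y',\ \sigma\nmid U\}|\ll1/\tau.
\]
\end{Lemma}

\begin{proof}
Two points at distance $x$ share a square of a random unit grid with a probability $p(x)$ that satisfies $p(x)\ge1-\sqrt2x$ and vanishes for $x>\sqrt2$. Hence $\Phi(z)=\int_{-z}^\infty p(e^u)\,du$ equals $z+c_0+O(e^{-z})$ for $z\ge0$, and is bounded for $z\le0$.

A finite place contributes $\lambda_v(d)$ to the first measure. An infinite place contributes
\[
\Phi(\lambda_v(d)+\tau)=\lambda_v(d)+\tau+c_0+O\big(e^{-\tau/2}+(\lambda_v(d)^-)^2/\tau\big).
\]
The first claim now follows from \eqref{lam}.

Since $\log(r_v^2/|U|_v)=\lambda_v(d)+\lambda_v(s)$, the second measure is at most $2\Lambda+2\tau+O(1)\le3W$. Finite places contribute nothing to the third. At an infinite place its conditions force
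\[
\lambda_v(d)+\lambda_v(s)+\tau+1<u\le\lambda_v(d)+1,
\]
and this interval has length at most $(\lambda_v(s)^-)^2/\tau$.
\end{proof}

Fix a small constant $0<\alpha\le\gamma/20$, and write
\[
\eta=1/\tau+\alpha W.
\]
A \emph{configuration} consists of three non-empty objects: a family of disjoint subsets of $A_0$ of size at least two, called \emph{cells}; a set $B\subset A_0$; and a set $\cU\subset U(A_0)\setminus\{0\}$. Let $\Pi$ be the set of ordered pairs of distinct points in a common cell, and let
\[
\cI=\{(y,y',b):(y,y')\in\Pi\cap G,\ b\in B,\ U(y,y',b)\in\cU\}.
\]
Choose a configuration that maximises
\[
\Theta=\frac{|\cI|}{|\cU|^{\alpha^2}\,|\Pi|^{1-\alpha^2+\alpha^3}\,|B|^{1-\alpha}}.
\]

The configuration with one cell $A_0$, and with $B$ and $\cU$ as large as possible, has $|\cI|=N^{3-o(1)}$. By \eqref{hyp}, the maximum therefore satisfies $\Theta\ge N^{\alpha-3\alpha^3}$. Put $x=|\cI|/|\cU|\le N^2$ and $z=|\cI|/|\Pi|\le|B|\le N$. Then $\Theta\le x^{\alpha^2}z^{\alpha-\alpha^2}$, and so
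\begin{equation}\label{fibres}
|\cI|/|\cU|\ge N^{1-3\alpha},\qquad|\cI|/|\Pi|\ge N^{1-3\alpha}.
\end{equation}

Let $\PP,\E$ refer to a uniformly random $(y,y',b)\in\cI$, and let $\PP_0,\E_0$ refer to a uniformly random element of $\Pi\times B$. Suppose that $\Pi'$ arises from $\Pi$ by subdividing cells and discarding points, and that $B'\subset B$ and $\cU'\subset\cU$. Maximality gives
\begin{equation}\label{extremal}
\PP\big((y,y')\in\Pi',\,b\in B',\,U\in\cU'\big)\le\Big(\frac{|\cU'|}{|\cU|}\Big)^{\alpha^2}\Big(\frac{|\Pi'|}{|\Pi|}\Big)^{1-\alpha^2+\alpha^3}\Big(\frac{|B'|}{|B|}\Big)^{1-\alpha}.
\end{equation}
In particular,
\begin{equation}\label{dom}
\PP(\Pi'\times B')\le\PP_0(\Pi'\times B')^{1-\alpha}\le\PP_0(\Pi'\times B')+\alpha.
\end{equation}
Discarding a single point $a$ shows that $\PP(a\in\{y,y'\})\ge(1-\alpha)\PP_0(a\in\{y,y'\})$. Multiply this by $1-\varphi(a)$ and sum over $a$. For every $\varphi:A_0\to[0,1]$ we obtain
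\begin{equation}\label{marg}
\E\varphi(y)+\E\varphi(y')\le2\E_0\varphi(y)+2\alpha.
\end{equation}

Write $J_\sigma$ for the indicator of $y\sim_\sigma y'$, and $\rho_\sigma=\E_0J_\sigma$. Let $\Sigma$ consist of the levels with $\rho_\sigma\ge1/\log N$, together with the levels at infinite places that have $u\le\log N$. By Lemma \ref{lem:levels}, $|\Sigma|\ll W\log N$. Although $\Sigma$ is this small, it accounts for almost all of the ``divisors'' of a typical difference.

\begin{Lemma}\label{lem:pop}
We have $\int_{\Sigma^c}\E J_\sigma\,d\sigma\ll\eta$ and $\int_\Sigma\rho_\sigma\,d\sigma\ge W-O(\eta)$.
\end{Lemma}

\begin{proof}
Let $p_\sigma=\PP(y\sim_\sigma y',\ \sigma\mid U)$, and let $\kappa_\sigma$ be the proportion of $U\in\cU$ with $\sigma\mid U$. Subdivide the cells by $\sim_\sigma$. Then \eqref{extremal} and the AM--GM inequality give
\[
p_\sigma\le\kappa_\sigma^{\alpha^2}\rho_\sigma^{1-\alpha^2+\alpha^3}\le(\alpha^2\kappa_\sigma+\rho_\sigma)\rho_\sigma^{\alpha^3}.
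\]
By Lemma \ref{lem:levels}, both $\int\kappa_\sigma$ and $\int\rho_\sigma$ are at most $3W$. Hence
\[
\int_{\Sigma^c}p_\sigma=o(W),\qquad\int_\Sigma p_\sigma\le3\alpha^2W+\int_\Sigma\rho_\sigma.
\]
The same lemma gives $\int(\E J_\sigma-p_\sigma)\ll1/\tau$ and $\int p_\sigma\ge W-O(1/\tau)$. Both claims follow.
\end{proof}

Identify a pair $\ell=(y,y')$ with the affine map $b\mapsto U(y,y',b)$. Distinct pairs give distinct maps. Let $B_\ell=\{b:(\ell,b)\in\cI\}$.

Now take two random elements $(\ell_1,b_1)$ and $(\ell_2,b_2)$ of $\cI$, each uniform, which have the same value $U$ and are conditionally independent given $U$. Write $\ell_i=(y_i,y_i')$, and let $\nu$ be the conditional law of $y_2'$ given $(\ell_1,y_2)$. The absence of additive structure now shows that $\nu$ is spread out.

\begin{Lemma}\label{lem:diffuse}
With probability $1-O(N^{-\alpha})$,
\[
|B_{\ell_1}|\ge N^{1-4\alpha},\qquad\nu(y_2')\le N^{-\gamma/4},\qquad\PP(y_2'\mid y_2)\le N^{-\gamma/5}.
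\]
In particular, $\E\|\nu\|_2^2\ll N^{-\alpha}$.
\end{Lemma}

\begin{proof}
Let $\mathcal G$ be the event that $|B_{\ell_1}|\ge N^{1-4\alpha}$ and that $U$ arises from at least $N^{1-4\alpha}$ elements of $\cI$. By \eqref{fibres}, $\PP(\mathcal G)\ge1-2N^{-\alpha}$. For every $\ell$,
\[
\PP(\mathcal G,\ \ell_2=\ell\mid\ell_1)\le|\ell_1(A)\cap\ell(A)|\,N^{-2+2\gamma/5}.
\]
By Lemma \ref{lem:rich}, the intersection has size at least $N^{1-\gamma}$ for at most $N^{1-\gamma}$ maps $\ell$. These contribute at most $N^{-3\gamma/5}$ in total. Every other $\ell$ contributes at most $N^{-1-3\gamma/5}$.

At most $N^{1+\gamma/2}$ maps have $\PP(\ell_2=\ell\mid\ell_1)>N^{-1-\gamma/2}$. It follows that $\PP(\ell_2\mid\ell_1)\le N^{-1-\gamma/2}$ with probability $1-O(N^{-\alpha})$. Also $\PP(y_2\mid\ell_1)\ge N^{-1-\gamma/4}$ with probability at least $1-N^{-\gamma/4}$. Dividing gives the bound for $\nu(y_2')$.

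Finally, the ratio $\PP(y_2'\mid y_2)/\nu(y_2')$ has expectation at most $1$, so it exceeds $N^{\gamma/20}$ with probability at most $N^{-\gamma/20}$.
\end{proof}

For $y$ in a cell $C$, let $\theta_\sigma(y)$ be the proportion of $C$ that lies in the $\sigma$-class of $y$. Put
\[
X_\sigma(y,y')=J_\sigma-\theta_\sigma(y).
\]
The next lemma says that $X_\sigma$ is almost uncorrelated with $U$.

\begin{Lemma}\label{lem:decor}
We have
\begin{equation}\label{var}
\int_\Sigma\E\big(\E[X_\sigma(\ell_2)\mid\ell_1,y_2]\big)^2d\sigma\ll\eta.
\end{equation}
Consequently, for $\Sigma'\subset\Sigma$ and any measurable $\chi_\sigma(y),\psi_\sigma(U)\in[0,1]$,
\begin{equation}\label{decor}
\Big|\int_{\Sigma'}\E[\chi_\sigma(y)X_\sigma\psi_\sigma(U)]\,d\sigma\Big|\ll\Big(\int_{\Sigma'}\E\psi_\sigma\,d\sigma\Big)^{1/2}\Big(\eta\int_{\Sigma'}\E X_\sigma^2\,d\sigma\Big)^{1/4}.
\end{equation}
\end{Lemma}

\begin{proof}
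Let $k(z,z')=|\{\sigma\in\Sigma:z\sim_\sigma z'\}|$, and extend $k$ bilinearly to measures. It equals $|\Sigma|$ on the diagonal. Off the diagonal it is at most some $W'=W+O(1/\tau)$. For $z$ in a cell $C$, put
\[
\varphi(z)=\frac1{|C|}\sum_{z'\in C\setminus\{z\}}(W'-k(z,z'))\in[0,W'],
\]
and put $\varphi=0$ outside the cells. Lemma \ref{lem:pop} gives $\E_0\varphi(y)\ll\eta$. Applying \eqref{marg} to $\varphi/W'$ gives $\E\varphi(y')\ll\eta$.

Let $C$ be the cell of $y_2$, and let $\mu$ be the uniform measure on $C$. Since $\nu$ is supported on $C$, we have $1/|C|\le\|\nu\|_2^2$. Summing over the classes $Z$ of $\sigma$,
\begin{align*}
\int_\Sigma\sum_Z(\nu(Z)-\mu(Z))^2d\sigma&=k(\nu,\nu)+k(\mu,\mu)-2k(\nu,\mu)\\
&\le2\sum_z\nu(z)\varphi(z)+O(W\log N)\|\nu\|_2^2.
\end{align*}
When $Z$ is the class of $y_2$, we have $\nu(Z)-\mu(Z)=\E[X_\sigma(\ell_2)\mid\ell_1,y_2]$. Taking expectations and using Lemma \ref{lem:diffuse} proves \eqref{var}.

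By conditional independence,
\[
\E\big(\E[\chi_\sigma X_\sigma\mid U]\big)^2=\E\big[\chi_\sigma(y_1)X_\sigma(\ell_1)\,\chi_\sigma(y_2)\,\E[X_\sigma(\ell_2)\mid\ell_1,y_2]\big].
\]
Two applications of Cauchy--Schwarz now give \eqref{decor}.
\end{proof}

\subsection{The contradiction}
If $y$ is close to $y'$, then the factorisation \eqref{U} tends to make $U$ small. We finish by showing that this is incompatible with \eqref{decor}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Case 1: $\Lambda\le\Lambda_0$ for a constant $\Lambda_0\ge1$.} We choose constants in the following order: $u_0$ large in terms of $\Lambda_0$, then $\theta_0$ small, then $\tau$ large, and then $\alpha$ small.

Let $\Sigma'\subset\Sigma$ consist of the levels at infinite places with $u_0\le u\le u_0+1$. It has measure $1$. Put $R=e^{u_0/8}$, and define
\[
B_v=\{b\in B:|b|_v>Rr_v\},\qquad\psi_\sigma(U)=1\big[|U|_v>e^{-u_0/2}r_v^2\big].
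\]
Let $\chi_\sigma(y)=\theta_0/\theta_\sigma(y)$ if $\theta_\sigma(y)\ge\theta_0$ and the square containing $y$ meets the disc of radius $Rr_v$ about $0$. Otherwise let $\chi_\sigma(y)=0$. Then
\begin{equation}\label{split}
\E[\chi_\sigma X_\sigma\psi_\sigma]=\E[\chi_\sigma J_\sigma\psi_\sigma]-\theta_0\,\PP(\chi_\sigma\ne0,\ \psi_\sigma=1).
\end{equation}

If $\chi_\sigma J_\sigma\ne0$ and $b\notin B_v$, then $|U|_v\le6\sqrt2\,Re^{-u_0}r_v^2$, and so $\psi_\sigma=0$. The function $\chi_\sigma$ is constant on the intersection of a cell with a class. We may therefore apply \eqref{dom} to the sets $\{\chi_\sigma J_\sigma>t\}\times B_v$ and integrate over $0<t<1$. Since $\E_0[J_\sigma\mid y]\le\theta_\sigma(y)$, this gives
\[
\E[\chi_\sigma J_\sigma\psi_\sigma]\le\theta_0|B_v|/|B|+\alpha.
\]
By \eqref{int}, the average of $|B_v|/|B|$ over $\Sigma'$ is $O(u_0^{-2})$.

For the last term of \eqref{split}, note that \eqref{lam} gives $\int_{v\mid\infty}(\lambda_v(d)+\lambda_v(s))^+dv\ll\Lambda_0$. So the average of $\PP(\psi_\sigma=0)$ over $\Sigma'$ is $O(\Lambda_0/u_0)$. The disc meets $O(e^{3u_0})$ squares, and under $\PP_0$ the point $y$ is uniform in its cell. By \eqref{int} and \eqref{marg}, the average of $\PP(\chi_\sigma=0)$ is $O(u_0^{-2}+\theta_0e^{3u_0}+\alpha)$.

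With our choice of constants, the average of \eqref{split} over $\Sigma'$ is therefore at most $-\theta_0/2$. By \eqref{decor} it is $O(\eta^{1/4})$. Since $\eta=1/\tau+\alpha(\Lambda+\tau+c_0)$ can be made as small as we like, this is a contradiction.

\medskip
\emph{Case 2: $\Lambda\to\infty$.} Let $\tau$ be a large absolute constant, so that $W=\Lambda+O(1)$ and $\eta\ll\alpha W$. We will choose $\alpha$ small in terms of the constant $\beta$ of Lemma \ref{lem:SG}.

Take $\chi_\sigma=1$ and $\psi_\sigma(U)=1[\sigma\mid U]$. Then $\int\E\psi_\sigma\le3W$. Also
\[
\int_\Sigma\E X_\sigma^2\le\int_\Sigma\E(J_\sigma+\theta_\sigma(y))\ll W+|\Sigma|\,\E\frac1{|C|}\ll W,
\]
where $C$ is the cell of $y$ and we used Lemma \ref{lem:diffuse}. So \eqref{decor} gives $\int_\Sigma\E[X_\sigma\psi_\sigma]\ll\alpha^{1/4}W$.

Let $\theta'_\sigma(y)=\E[J_\sigma\mid y]$. Since $\theta'_\sigma-\theta_\sigma=\E[X_\sigma\mid y]$, inequality \eqref{var} and Jensen's inequality give $\int_\Sigma\E(\theta'_\sigma-\theta_\sigma)^2\ll\eta$. We may thus replace $\theta_\sigma$ by $\theta'_\sigma$ in the last estimate. By Lemma \ref{lem:pop}, we may then extend the integral to all levels:
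\[
\int\E[(J_\sigma-\theta'_\sigma)\psi_\sigma]\,d\sigma\ll\alpha^{1/4}W.
\]
The integrand equals $\E[\theta'_\sigma(1-\psi_\sigma)]-\E[J_\sigma(1-\psi_\sigma)]$. The second of these terms has integral $O(1)$, by Lemma \ref{lem:levels}.

Let $y''$ have the law of $y'$ given $y$, and be conditionally independent of $(y',b)$ given $y$. We have shown that
\[
\E\,|\{\sigma:y\sim_\sigma y'',\ \sigma\nmid U\}|\ll\alpha^{1/4}W.
\]
Put $d''=y-y''$. A finite place contributes exactly $(\lambda_v(d'')-\lambda_v(d)-\lambda_v(s))^+$ to this measure. An infinite place contributes at least this amount minus $O(\tau+\lambda_v(d)^-+\lambda_v(s)^-)$. Therefore
\begin{equation}\label{upper}
\E\int\big(\log|d/d''|_v-\lambda_v(s)\big)^+dv\ll\alpha^{1/4}W.
\end{equation}

We now bound the left side of \eqref{upper} from below. With probability $1-o(1)$, the pair $\ell=(y,y')$ and the point $y''$ satisfy
\begin{equation}\label{good}
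|B_\ell|\ge N^{1-4\alpha},\qquad h(d/d'')>\beta H(A)\gg\beta W.
\end{equation}
The first bound is in Lemma \ref{lem:diffuse}. For the second, Lemma \ref{lem:SG} leaves at most $N^{\gamma/10}$ exceptional values of $y''$. By Lemma \ref{lem:diffuse}, outside an event of probability $o(1)$, each value has conditional probability at most $N^{-\gamma/5}$.

Fix $\ell$ and $y''$ satisfying \eqref{good}. Then $b$ is uniform in $B_\ell$. Let $q_v\ge0$ be least such that $\lambda_v(s)\le q_v$ with probability at least $1/100$, and let $Q=\int q_v\,dv$. The conditional expectation of the integral in \eqref{upper} is at least
\begin{equation}\label{lower}
\frac1{100}\int\big(\log^+|d/d''|_v-q_v\big)\,dv=\frac{h(d/d'')-Q}{100}.
\end{equation}

It remains to show that $Q$ is small. Consider the box with centre $(y+y')/2$ and radii $r_ve^{-q_v}$, which has degree $\Lambda-Q$. For this box,
\[
\ex(b)\le\log2+\int(q_v-\lambda_v(s))^+dv.
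\]
If $q_v>0$, then $\lambda_v(s)<q_v$ has probability at most $1/100$. With \eqref{lam}, this shows that the mean of $\ex(b)$ is at most $Q/100+O(1)$. So at least half of $B_\ell$ has $\ex(b)\le Q/50+O(1)$, and this half satisfies
\[
w\le\Lambda-\tfrac45Q+O(1).
\]
It has at least $N^{1-5\alpha}$ elements. Given $\zeta>0$, property \eqref{stable} therefore gives $Q\le2\zeta W$, provided that $\alpha$ is small enough.

Take $\zeta$ to be a small multiple of $\beta$. By \eqref{good} and \eqref{lower}, the left side of \eqref{upper} is then $\gg\beta W$. This is a contradiction when $\alpha$ is sufficiently small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $S=(A-A)^2$, and note that $0\in S$. If $Q$ is indefinite, then its set of values contains $S-S=M(A^2)$. If $Q$ is definite and $d\ge3$, then up to sign its set of values contains $S+S+S$. As in \cite{RNZ}, Ruzsa's inequality and \eqref{GK} then give
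\[
|S-S|\le\frac{|S+S+S|^2}{|S+S|}\le|A|^{2+o(1)}.
\]
In both cases Theorem \ref{thm:M} applies.
\end{proof}

We end by saying what is missing for \eqref{hope}. The hypothesis on $U(A)$ was needed for \eqref{fibres}, which requires $|A|^{3-o(1)}$ triples to produce only $|A|^{2+o(1)}$ values of $U$. From a bound on $|\Delta(A^2)|$ alone, Cauchy--Schwarz gives many coincidences between values of $U$. These could, however, all come from a polynomially small proportion of the triples, and we have not been able to exclude that possibility.

\end{document}
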